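\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Invariance of plurigenera and bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the MMP and Abundance Conjectures, Brivio proved an extension theorem for log pluricanonical sections in families of klt pairs. In residue characteristic $p$, the sections extend after being raised to a fixed power of $p$. We give a simpler proof. It rests on one discrepancy computation on the final output of the MMP and one \v{C}ech cocycle computation.
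\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Plurigenera are constant in smooth projective families of complex varieties, by a theorem of Siu (\cite{Siu98,Siu02}). Nakayama had earlier deduced this from the MMP and Abundance Conjectures (\cite{Nak}). In positive and mixed characteristic the plurigenera can jump in all sufficiently divisible degrees, even when the canonical divisor is semiample (\cite[Section 7]{Bri}). Brivio found the form of Nakayama's theorem that survives, and the purpose of this paper is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{Bri}}]\label{t-main}
Suppose that Conjectures \ref{c-MMP} and \ref{c-ABU} hold. Let the base $S$ be a smooth integral affine curve in characteristic zero, or $\Spec R$ for a DVR $R$ with residue characteristic $p>0$. Fix a closed point $s\in S$ and write $\eta$ for the generic point. Consider a projective family of klt pairs $(X,\Delta)\to S$ with the following property:
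\begin{itemize}
\item[$(*)$] every non-canonical center of $(X,\Delta+X_s)$ contained in $\bB_-(K_X+\Delta)$ dominates $S$.
\end{itemize}
Then there is an integer $q$, equal to $1$ in characteristic zero and to a power of $p$ otherwise, such that for all sufficiently divisible $m\geq 0$ the image of
\[
H^0(X,mq(K_X+\Delta))\to H^0(X_s,mq(K_{X_s}+\Delta_s))
\]
contains $\sigma^q$ for every $\sigma\in H^0(X_s,m(K_{X_s}+\Delta_s))$. Moreover,
\[
\kappa(X_s,K_{X_s}+\Delta_s)=\kappa(X_\eta,K_{X_\eta}+\Delta_\eta).
\]
\end{theorem}

The only earlier proof we know in this generality is the one in \cite{Bri}. It applies inversion of adjunction, then shows inductively that each step of the relative MMP restricts well to the closed fiber and preserves the hypotheses. It then compares the ample models of the family and of the fiber. This comparison uses the canonical bundle formula and generalized pairs in characteristic zero, and descent along universal homeomorphisms in characteristic $p$.

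Our proof omits all of these steps. In particular, we never need $(X,\Delta+X_s)$ to be plt. Besides the two conjectures and basic coherent cohomology, we use minimal resolutions of surfaces. In characteristic zero we also use two classical facts: klt singularities are Cohen--Macaulay, and Koll\'ar's torsion-freeness theorem.

Several of the ideas have predecessors. Deducing invariance of plurigenera from torsion-freeness on a good minimal model is the method of \cite{Nak}; see \cite{FLR} for a recent use in K\"ahler families. Testing a divisor of the new fiber by a valuation that comes from surface theory is an idea of Hacon, McKernan and Xu (\cite[Section 4]{HMX}), who apply it step by step in characteristic zero. A form of condition $(*)$ appears in \cite{BBS}. That $p$-power sections lift to infinitesimal thickenings is well known (\cite[Lemma 1.4]{Keel}, \cite[Lemma 7.1.2]{Box}), and Bhatt and de Jong use bounded torsion in $H^1$ to approximate formal sections by algebraic ones (\cite{BdJ}).

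Section \ref{s-prelim} fixes terminology and states the conjectures. Section \ref{s-lift} treats the extension of sections, and Section \ref{s-MMP} studies the closed fiber at the end of the MMP. The two are combined in Section \ref{s-proof}.

\subsection{Proof outline}
Let $X\dashrightarrow Y$ be the whole MMP. Over a codimension one point of $Y_s$ there is always a divisor of discrepancy at most $0$, once $Y_s$ is added to the boundary. If the MMP had modified this point, the discrepancy on $X$ would be negative, and this contradicts $(*)$. Hence a section on $X_s$ is a section on $Y_s$ away from codimension two.

It remains to extend it across that subset, and then from $Y_s$ to $Y$. Both obstructions are torsion classes in an $H^1$. In characteristic zero they vanish. In residue characteristic $p$ the torsion is killed by a fixed power $t^e$ of the uniformizer, and this is enough for $p^e$-th powers to extend.

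\section{Preliminaries}\label{s-prelim}

\subsection{Notation and conventions}
The symbols $S,s,\eta$ keep their meaning from Theorem \ref{t-main}, and $t$ is a uniformizer at $s$. As usual in the MMP, DVRs are taken to be excellent (but see Remark \ref{r-exc}). Schemes are Noetherian and separated, and varieties are geometrically integral. An open subset is \emph{big} if its complement has codimension at least two. For a $\bQ$-Cartier divisor $D$, the set $\bB_-(D)$ is the union of the stable base loci $\bB(D+A)$ over all ample $\bQ$-divisors $A$.

\subsection{Pairs and their families}
We follow \cite{KM,Kol13} for pairs, their singularities, and the discrepancies $a(F,X,\Delta)$. A \emph{non-canonical center} is the center of an exceptional divisor with negative discrepancy. Allowing non-exceptional divisors here would only make $(*)$ a stronger assumption.

Let $(X,\Delta)$ be a pair, with $X$ normal and integral. Suppose that $X$ is flat and projective over $S$, that $H^0(X,\cO_X)=H^0(S,\cO_S)$, and that all components of $\Delta$ dominate $S$. We speak of a \emph{projective family of klt pairs} if every fiber $X_c$ is a normal variety and $(X_c,\Delta_c)$ is klt.

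Following \cite{Bri}, a variety is $TNR_1$ if it is regular in codimension one and its normalization is a universal homeomorphism. A \emph{projective family of klt $TNR_1$ pairs} is defined as above, with $TNR_1$ fibers in place of normal ones and discrepancies computed on their normalizations.\footnote{In \cite{Bri} the second notion also asks for a geometrically normal generic fiber, and the first is treated as a special case of the second. The reader may impose this condition on both notions or on neither; our proof covers both conventions. The condition is automatic unless $R$ has characteristic $p$ and imperfect residue field.} When $X_s$ is regular in codimension one, adjunction on its regular locus gives $(K_X+\Delta)|_{X_s}=K_{X_s}+\Delta_s$.

\subsection{Birational geometry}
The two conjectures assumed in \cite{Bri} are the following.

\begin{conjecture}[MMP]\label{c-MMP}
Every projective family of klt pairs $(X,\Delta)\to S$ satisfying $(*)$ admits a finite sequence $\varrho\colon(X,\Delta)\dashrightarrow(Y,\Gamma=\varrho_*\Delta)$ of $(K_X+\Delta)$-negative divisorial contractions and flips over $S$, with the following outcome. If $K_X+\Delta$ is pseudoeffective, then $(Y,\Gamma)$ is a minimal model, that is, it is dlt and $K_Y+\Gamma$ is nef. Otherwise $Y$ carries a $(K_Y+\Gamma)$-Mori fiber space over $S$.
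\end{conjecture}

\begin{conjecture}[Abundance]\label{c-ABU}
For a projective family of klt $TNR_1$ pairs $(Y,\Gamma)\to S$, nefness of $K_Y+\Gamma$ implies semiampleness.
\end{conjecture}

Given such a sequence $\varrho$, put $D_X=K_X+\Delta$ and $D_Y=K_Y+\Gamma$. Let $U\subset Y$ be the largest open set on which $\varrho^{-1}$ is an open immersion. We regard $U$ as an open subset of $X$ too. Let $\alpha\colon W\to X$ and $\beta\colon W\to Y$ be the projections from the normalized graph, and define $E$ by
\begin{equation}\label{e-E}
\alpha^*D_X=\beta^*D_Y+E.
\end{equation}
No step extracts a divisor, so $U$ is big in $Y$. Since $E$ vanishes over $U$, it is $\beta$-exceptional. We recall the usual monotonicity of discrepancies.

\begin{lemma}[{cf. \cite[Lemma 3.38]{KM}}]\label{l-neg}
For every divisor $F$ over $Y$ we have
\[
\ord_FE=a(F,Y,\Gamma)-a(F,X,\Delta)\geq 0,
\]
and the inequality is strict if the center of $F$ lies in $Y\setminus U$.
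\end{lemma}

\begin{proof}
The equality follows from the definition of discrepancy. The difference of discrepancies is additive along the sequence, so it suffices to treat one step $X\to Z\leftarrow Y$, with $Y=Z$ in the divisorial case. Then $-E$ is ample and exceptional over $Z$, so $\cO_W(-mE)=I\cdot\cO_W$ for some $m>0$ and some ideal $I\subset\cO_Z$. Thus $E$ is effective and its support is the preimage of $V(I)$. Away from $V(I)$ the zero divisor is relatively ample, so there $W\to Z$ is finite and birational, and the step is an isomorphism.
\end{proof}

In particular, whenever $m\geq0$ and both $mD_X$ and $mD_Y$ are Cartier,
\begin{equation}\label{e-sections}
H^0(X,mD_X)=H^0(Y,mD_Y)\quad\text{inside }H^0(U,mD_Y).
\end{equation}

\section{Torsion and extension of sections}\label{s-lift}

In characteristic zero we use Koll\'ar's torsion-freeness theorem (\cite{Kol86}) in the following form.

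\begin{theorem}\label{t-kollar}
Let $S$ be a smooth integral affine curve in characteristic zero, and let $(Y,\Gamma)$ be a klt pair, projective and surjective over $S$. If $M$ is a Cartier divisor and $M-(K_Y+\Gamma)$ is semiample, then $H^1(Y,M)$ is torsion-free over $S$.
\end{theorem}

For log smooth pairs this is \cite[Theorem 6.3(i)]{Fuj}; the ground field is immaterial by flat base change. In general, take a log resolution $\mu\colon Y'\to Y$ and write $K_{Y'}+\Gamma'=\mu^*(K_Y+\Gamma)$. The divisor $-\lfloor\Gamma'\rfloor$ is effective and exceptional, so $H^1(Y,M)$ embeds in $H^1(Y',\mu^*M-\lfloor\Gamma'\rfloor)$. The log smooth case applies to the latter group, with boundary $\{\Gamma'\}$.

For the rest of this section $S=\Spec R$ has residue characteristic $p>0$. Torsion may now occur, but a bound on it is all we need.

\begin{lemma}\label{l-cocycle}
Let $M$ be a line bundle on a flat $R$-scheme $V$. Let $e\geq0$ and $q=p^e$, and suppose that $t^e$ kills the $R$-torsion of $H^1(V,M^q)$. Then $\sigma^q$ extends to $V$ for every $\sigma\in H^0(V_s,M)$.
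\end{lemma}

\begin{proof}
Choose lifts $\sigma_i$ of $\sigma$ on an affine cover trivializing $M$. Since $p\in(t)$, a congruence $a\equiv b\pmod{t^r}$ with $r\geq1$ implies $a^p\equiv b^p\pmod{t^{r+1}}$. Hence
\[
\sigma_i^q-\sigma_j^q=t^{e+1}c_{ij}.
\]
By flatness $(c_{ij})$ is a cocycle. Its class is killed by $t^{e+1}$, and therefore by $t^e$. Write $t^ec_{ij}=b_i-b_j$. The sections $\sigma_i^q-tb_i$ glue, and they restrict to $\sigma^q$.
\end{proof}

We apply the lemma twice.

\begin{proposition}\label{p-free}
Let $L$ be a globally generated line bundle on a flat projective $R$-scheme $Y$. There is a power $q$ of $p$ such that, for all $m\gg0$ and all $\sigma\in H^0(Y_s,L^m)$, the section $\sigma^q$ extends to $Y$.
\end{proposition}

\begin{proof}
Write $L=f^*\cO(1)$ with $f\colon Y\to\bP^N_R$. For $m\gg0$, Serre vanishing and the Leray spectral sequence give an injection
\[
H^1(Y,L^m)\hookrightarrow H^0(\bP^N_R,R^1f_*\cO_Y\otimes\cO(m)).
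\]
The $R$-torsion subsheaf of the coherent sheaf $R^1f_*\cO_Y$ is killed by some $t^e$. So $t^e$ kills the torsion of $H^1(Y,L^m)$ for all $m\gg0$, and Lemma \ref{l-cocycle} applies.
\end{proof}

\begin{proposition}\label{p-hartogs}
Let $Y$ be a normal integral scheme, flat and projective over $R$, with $Y_s$ integral. Let $j\colon Y_s\setminus Z\to Y_s$ be the inclusion of a big open subset. There is a power $q$ of $p$ such that the $q$-th power of every local section of $j_*\cO_{Y_s\setminus Z}$ lies in $\cO_{Y_s}$.
\end{proposition}

The torsion bound needed here is a case of Grothendieck's finiteness theorem (\cite[Expos\'e VIII]{SGA2}), which we check directly.

\begin{proof}
Let $n=\dim Y_s$. In a projective embedding of $Y$, choose $n+1$ forms of the same positive degree with no common zero on $Y_s$. They define a finite surjection $g\colon Y\to\bP^n_R$, and $Z'=g(Z)$ has codimension at least three. We may enlarge $Z$ to $g^{-1}(Z')$.

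Let $\Spec B$ be a standard chart of $\bP^n_R$, with preimage $V=\Spec A$. As $A$ is normal, it is a reflexive $B$-module. Dualizing a presentation of its dual gives an exact sequence
\[
0\to A\to B^{\oplus a}\to B^{\oplus b}\to C\to0.
\]
Since $B$ is regular, $H^i_{Z'}(B)=0$ for $i\leq2$. Therefore
\[
H^1(V\setminus Z,\cO)\cong H^2_{Z'}(A)\cong H^0_{Z'}(C).
\]
The last module is finitely generated and supported on $t=0$, so it is killed by some $t^e$. Choose $e$ to work on all charts. By Lemma \ref{l-cocycle}, the $p^e$-th power of a function on $V_s\setminus Z$ extends to $V\setminus Z$, and then to $V$ by normality. This suffices, because $j_*\cO_{Y_s\setminus Z}$ is quasi-coherent.
\end{proof}

\section{The closed fiber at the end of the MMP}\label{s-MMP}

In this section $(X,\Delta)\to S$ is a projective family of klt pairs satisfying $(*)$, and $\varrho$ is as in Conjecture \ref{c-MMP}. We keep the notation of Section \ref{s-prelim}.

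\begin{proposition}\label{p-big}
The fiber $Y_s$ is a variety, and the open subset $U_s$ that it shares with $X_s$ is big in $Y_s$.
\end{proposition}

\begin{proof}
Since $U$ is big in $Y$, the open set $U_s\subset X_s$ is dense in $Y_s$. A Cartier divisor on a normal scheme has no embedded points. So $Y_s$ is integral and birational to $X_s$, hence geometrically integral.

Suppose that some $y\in Y_s\setminus U$ has codimension two in $Y$. There is a divisor $F$ centered at $y$ with $a(F,Y,\Gamma)\leq1$. Indeed, if $\cO_{Y,y}$ is regular, blow up $y$. Otherwise take any exceptional curve on the minimal resolution of $\Spec\cO_{Y,y}$. The canonical divisor of that resolution is relatively nef, so such a curve has discrepancy at most $0$ (\cite{Lip}, \cite[Section 2.2]{Kol13}). We have $\ord_Ft\geq1$, and $\ord_FE>0$ by Lemma \ref{l-neg}. Hence
\[
a(F,X,\Delta+X_s)=a(F,Y,\Gamma)-\ord_Ft-\ord_FE<0.
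\]
The center $V$ of $F$ on $X$ lies in $X_s$. Also $F\neq X_s$, because the center of $X_s$ on $Y$ is $Y_s$. Thus $V$ is a non-canonical center that does not dominate $S$.

To contradict $(*)$, we show that $V\subset\bB_-(D_X)$. Fix an ample Cartier divisor $A$ on $X$. For $H$ sufficiently ample on $Y$, the sheaf $\beta_*\cO_W(-\alpha^*A)\otimes\cO_Y(H)$ has a nonzero section, so $\beta^*H\sim\alpha^*A+N$ with $N\geq0$. Choose a rational $\epsilon>0$ with $\epsilon\ord_FN<\ord_FE$. For any effective $G\sim_\bQ D_X+\epsilon A$ we have
\[
\alpha^*G+\epsilon N-E\sim_\bQ\beta^*(D_Y+\epsilon H).
\]
The left side is therefore the pullback of its own pushforward to $Y$. That pushforward is effective, as $E$ is exceptional. It follows that
\[
\ord_FG\geq\ord_FE-\epsilon\ord_FN>0.
\]
So every such $G$ contains $V$, that is, $V\subset\bB(D_X+\epsilon A)\subset\bB_-(D_X)$.
\end{proof}

We can now check that Conjecture \ref{c-ABU} applies to $Y$. For the assertion on the normalization, compare \cite[Lemma 2.1]{HW}, which is attributed there to Koll\'ar.

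\begin{corollary}\label{c-family}
Suppose that $(Y,\Gamma)$ is a minimal model. Then it is klt and, after shrinking $S$ around $s$, it is a projective family of klt $TNR_1$ pairs. In characteristic zero $Y_s$ is normal.
\end{corollary}

\begin{proof}
The components of $\Gamma$ dominate $S$ and have coefficients less than $1$, as this holds for $\Delta$. So the dlt pair $(Y,\Gamma)$ is klt, and so is its generic fiber. Since $Y_\eta$ is normal and contains $U_\eta\subset X_\eta$ as a big open subset, it is geometrically integral. By Serre's criterion it is geometrically normal if $X_\eta$ is. If $S$ is a curve in characteristic zero, generic smoothness on a log resolution lets us shrink $S$ so that all fibers other than $Y_s$ are klt pairs. Also $H^0(Y,\cO_Y)=H^0(S,\cO_S)$ by \eqref{e-sections}.

It remains to consider $Y_s$, which has the normal big open subset $U_s$. In characteristic zero $Y$ is Cohen--Macaulay (\cite[Theorems 5.10 and 5.22]{KM}). Hence so is $Y_s$, which is then normal. In residue characteristic $p$, functions on the normalization $Y_s^\nu$ are regular on $U_s$, so their $q$-th powers lie in $\cO_{Y_s}$ by Proposition \ref{p-hartogs}. Hence $Y_s^\nu\to Y_s$ is a universal homeomorphism.

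Finally, any divisor $F$ over $Y_s$ appears on a normal variety $T$ that is proper and birational over the strict transform of $Y_s$ in $W$. The effective $\bQ$-Cartier divisor $E$ vanishes over $U$, so $E|_T$ is defined and effective. Pulling \eqref{e-E} back to $T$ and using adjunction, we get
\[
a(F,Y_s,\Gamma_s)=a(F,X_s,\Delta_s)+\ord_F(E|_T)>-1.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{s-proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take $\varrho\colon(X,\Delta)\dashrightarrow(Y,\Gamma)$ as in Conjecture \ref{c-MMP}. Constants extend, so let $m>0$ be sufficiently divisible and let $\sigma\in H^0(X_s,mD_X)$. By Proposition \ref{p-big}, $\sigma|_{U_s}$ is a section of $mD_Y$ on a normal big open subset of $Y_s$.

Suppose first that $Y$ carries a Mori fiber space. All components of its fibers have positive dimension, so every closed point of $U_s$ lies on a complete $D_Y$-negative curve in $Y_s^\nu$. The section $\sigma|_{U_s}$ extends to $Y_s^\nu$ and must vanish on these curves. Hence $\sigma=0$, and we may take $q=1$.

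Suppose now that $(Y,\Gamma)$ is a minimal model. Shrinking $S$ around $s$ does not change the image of the restriction map. So we may assume that $s$ is cut out by $t$ and, by Corollary \ref{c-family} and Conjecture \ref{c-ABU}, that $D_Y$ is semiample. We extend a power of $\sigma|_{U_s}$ to $Y$.
\begin{itemize}
\item In characteristic zero put $q=1$. Since $Y_s$ is normal, $\sigma|_{U_s}$ extends to $Y_s$. Since $(m-1)D_Y$ is semiample, Theorem \ref{t-kollar} shows that the last map in the exact sequence
\[
H^0(Y,mD_Y)\to H^0(Y_s,mD_Y)\to H^1(Y,mD_Y)\xrightarrow{\,t\,}H^1(Y,mD_Y)
\]
is injective. So the section extends to $Y$.
\item In residue characteristic $p$, Proposition \ref{p-hartogs}, applied in local trivializations of $\cO_{Y_s}(mD_Y)$, extends $(\sigma|_{U_s})^{q_1}$ to $Y_s$. Proposition \ref{p-free}, applied to a fixed globally generated multiple of $D_Y$, extends the $q_2$-th power of the result to $Y$. Here $q_1$ and $q_2$ are powers of $p$ independent of $m$ and $\sigma$. Put $q=q_1q_2$.
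\end{itemize}
By \eqref{e-sections}, the extension is a section of $mqD_X$ on $X$. It agrees with $\sigma^q$ on $U_s$, hence on all of the integral scheme $X_s$. This proves the extension statement.

In all cases, the image of $H^0(X,mD_X)\to H^0(X_s,mD_X)$ has dimension $h^0(X_\eta,mD_X)$, by flatness. Since $X_s$ is geometrically reduced, the $q$-th powers of linearly independent sections are linearly independent. Thus
\[
h^0(X_\eta,mD_X)\leq h^0(X_s,mD_X)\leq h^0(X_\eta,mqD_X)
\]
for all sufficiently divisible $m$. As $q$ is fixed, the two Kodaira dimensions agree.
\end{proof}

\begin{remark}\label{r-exc}
Excellence of $R$, which is tacit in \cite{Bri}, was used only for finiteness of normalizations and for the resolution of $\cO_{Y,y}$. If $X_\eta$ is geometrically normal, both hold over any DVR. Birational models of $X$ stay reduced over the completion $\widehat R$, so their normalizations are finite by faithfully flat descent. The scheme $Y_{\widehat R}$ is excellent, and it is normal because its generic fiber is normal and its closed fiber is reduced. Hence the completion of $\cO_{Y,y}$ is normal, which is what Lipman's theorem \cite{Lip} requires.
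\end{remark}

\end{document}
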